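\documentclass[11pt,a4paper]{article}
\usepackage{times,url,amssymb,amsmath,amsthm}
\title{A Short Proof of Pfender's Theorem on Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Pfender proved that the vertices of any finite graph can be placed in the
plane so that two of them are adjacent exactly when no other vertex and no
point of $\Z^2$ lies between them. We give a short proof with explicit points
on a parabola. As in Pfender's paper, it follows that visibility graphs with
clique number six have unbounded chromatic number.
\end{abstract}

\section{Introduction}

A visibility graph records which members of a geometric configuration have an
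unobstructed view of each other. Here the configuration is a discrete set
$X\subset\R^2$. Two points of $X$ are \emph{blocked} by any point of $X$ in
the open segment joining them, and the \emph{visibility graph} $\V(X)$ is the
graph on $X$ whose edges are the pairs that are not blocked.

K\'ara, P\'or and Wood~\cite{KPW} asked whether the chromatic number $\chi$ of
a visibility graph is bounded by a function of its clique number $\omega$. One
of their examples is the integer lattice. Among any five lattice points, two
agree modulo $2$ in both coordinates, and these two are blocked by their
midpoint. This gives the following bound.

\begin{proposition}[\cite{KPW}]\label{grid}
A clique in $\V(\Z^2)$ has at most four vertices.
\end{proposition}

Pfender answered their question in the negative by showing that the lattice
can block any prescribed finite pattern of pairs.

\begin{theorem}[Pfender~\cite{P}]\label{main}
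Let $G$ be a finite graph. Then some set $X\subset\R^2$ induces a copy of $G$
in $\V(X\cup\Z^2)$.
\end{theorem}

The purpose of this note is to simplify the proof. The only earlier proof we
know is the one in~\cite{P}. It assigns a prime to each pair of vertices, and
these primes must lie in a common interval $(2^M,2^{M+1})$ and must not divide
certain differences of their products. They are found by a greedy selection
that relies on an estimate for the number of primes in the interval. A further
estimate on slopes excludes collinear triples. In the proof below any distinct
primes will do, and neither the selection nor the estimates are needed.

From~\cite{P} we keep the idea of protecting each edge by a prime of its own
in a denominator. The divisibility relation~\eqref{div} is a known way to
encode a graph; Arunkumar, Cameron, Kavaskar and Tamizh
Chelvam~\cite[Section~2]{ACKT} use an equivalent form to embed graphs in
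zero-divisor graphs. We turn it into a statement about visibility through the
classical fact that chords of a parabola perform multiplication, familiar from
the visual sieve of Matiyasevich and Stechkin~\cite{MS}.

For completeness, we recall how Pfender applies the theorem. Take a
triangle-free graph $G$ with $\chi(G)\ge k$, which exists by
Mycielski~\cite{M}. Let $X$ be as in Theorem~\ref{main}, and let $Y$ consist
of the finitely many points of $X\cup\Z^2$ in the convex hull of $X$. By
convexity, $\V(Y)$ is an induced subgraph of $\V(X\cup\Z^2)$. Hence it
contains $G$, and each of its cliques has at most two points in $X$ and, by
Proposition~\ref{grid}, at most four in $\Z^2$. If the clique number is less
than six, we raise it one step at a time by adding a point that lies on no
line through two of the existing points.

\begin{corollary}[Pfender~\cite{P}]\label{cor}
Visibility graphs of finite planar point sets with clique number six have
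unbounded chromatic number.
\end{corollary}

\section{Proof of the Theorem}

Number the vertices of $G$ from $1$ to $n$, and choose distinct primes $p_e$
for the edges $e\in E(G)$. With empty products equal to $1$, put
$$N=\prod_{e\in E(G)}p_e \qquad\mbox{and}\qquad d_i=\prod_{e\ni i}p_e .$$
Each $d_i$ divides $N$. For $i\ne j$, the product $d_id_j$ has a repeated
prime factor exactly when some edge contains both $i$ and $j$, so
\begin{equation}\label{div}
d_id_j\mid N\quad\Longleftrightarrow\quad ij\notin E(G).
\end{equation}
Define $X=\{v_1,\ldots,v_n\}$ by
$$v_i=(t_i,\;Nt_i^2),\qquad\mbox{where}\qquad t_i=2i+\frac1{d_i}.$$

Let $i<j$. Then $t_i<2j<t_j$, and in particular $v_i\ne v_j$. The line through
$v_i$ and $v_j$ is
$$y=N(t_i+t_j)\,x-Nt_it_j .$$
It meets the parabola $y=Nx^2$ in no third point, so only a lattice point can
block $v_i$ and $v_j$. Since $d_i$ and $d_j$ divide $N$, the slope of the line
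is an integer, and so are the first three terms on the right of
$$Nt_it_j=4ijN+2i\,\frac N{d_j}+2j\,\frac N{d_i}+\frac N{d_id_j}.$$

If $ij\in E(G)$, then $Nt_it_j\notin\Z$ by~\eqref{div}, and the line contains
no lattice point at all. If $ij\notin E(G)$, then $Nt_it_j\in\Z$, and the
point of the line with $x=2j$ is a lattice point strictly between $v_i$ and
$v_j$. Thus $v_i$ and $v_j$ are adjacent in $\V(X\cup\Z^2)$ if and only if
$ij\in E(G)$.\qed

\section{Further Questions}

Pfender~\cite{P} asks for smaller point sets in Corollary~\ref{cor}. Our set
$X$ lies in the rectangle $(0,2n+1]\times(0,(2n+1)^2N]$, so its convex hull
contains at most $(2n+1)^3N$ lattice points, and $N$ can be taken to be the
product of the first $|E(G)|$ primes. This bound is still more than
exponential in the number of edges. Are there point sets with $\omega=6$ and
$\chi\ge k$ whose size is polynomial in $k$?

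Our proof does not lower the clique number in Corollary~\ref{cor}. Finite
visibility graphs with $\omega\le3$ are $3$-colorable~\cite{KPW}, while Diwan
and Roy~\cite{DR} found one with $\omega=4$ and $\chi=6$. As far as we know,
it remains open whether $\chi$ is bounded when $\omega$ is four or five.

\end{document}
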